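\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\snorm}[1]{\lVert#1\rVert}
\newcommand{\tnorm}[1]{\lVert#1\rVert_{\mathbb{T}}}
\newcommand{\sang}[1]{\langle #1 \rangle}
\newcommand{\mb}{\mathbb}
\newcommand{\mbf}{\mathbf}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\allowdisplaybreaks

\title[The smallest singular value of dense regular digraphs]{A short proof of the smallest singular value bound for dense random regular digraphs}
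\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be uniform among the $n\times n$ zero-one matrices with $d$ ones in every row and column, where $\lambda n\le d\le(1-\lambda)n$. We give a short, self-contained proof of the theorem of Jain, Sah, and Sawhney that
\[\mb{P}[s_n(A)\le\kappa]\le C_\lambda\kappa\sqrt{n}+2e^{-c_\lambda n}\qquad\text{for all }\kappa\ge0.\]
The main step is a bound on the characteristic function of $Ax$, obtained by switching in one small corner of $A$ and averaging over permutations. It yields the small ball estimates that one would have for $n-1$ independent rows.
\end{abstract}

\maketitle

\section{Introduction}
Write $\mc{M}_{n,d}$ for the collection of $n\times n$ zero-one matrices with exactly $d$ ones in each row and in each column. These are the adjacency matrices of $d$-regular digraphs on $n$ labelled vertices, with loops permitted. The smallest singular value of an $n\times n$ matrix $A$ is
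\[s_n(A)=\min_{\snorm{x}_2=1}\snorm{Ax}_2.\]
The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[Jain, Sah, and Sawhney \cite{JSS}]\label{thm:main}
For each $\lambda\in(0,1)$ there are $C_\lambda,c_\lambda>0$ with the following property. If $d\le n$ are positive integers, $\min(d,n-d)\ge\lambda n$, and $A$ is uniform on $\mc{M}_{n,d}$, then
\[\mb{P}[s_n(A)\le\kappa]\le C_\lambda\kappa\sqrt{n}+2e^{-c_\lambda n}\qquad\text{for all }\kappa\ge0.\]
\end{theorem}

\begin{remark}
With $\kappa=0$, this says that $A$ is singular with exponentially small probability, as had been conjectured by Cook \cite{Cook}. Our proof quotes no result from the literature. The citations below serve only to attribute ideas.
\end{remark}

\subsection{Background}
For matrices with i.i.d.\ subgaussian entries, a bound of this form is due to Rudelson and Vershynin \cite{RV08}. They first rule out compressible near-null vectors, then rule out those with small least common denominator (LCD), and finally estimate the distance from one row to the span of the others. We keep this three-step outline. Their bound was extended to independent, non-identically distributed entries by Livshyts, Tikhomirov, and Vershynin \cite{LTV}, and to independent rows with a fixed sum by Tran \cite{Tran}, who introduced a combinatorial version of the LCD.

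For regular digraphs, invertibility with high probability was established in various ranges of $d$ by Cook \cite{Cook}, by Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann, and Youssef \cite{LLTTY17}, and by Huang \cite{Huang}. The use of switchings between two rows in this problem originates in \cite{Cook}, and was developed for the smallest singular value in \cite{LLTTY19}.

The only previous proof of Theorem~\ref{thm:main} that we know is the one in \cite{JSS}. It conditions $A$ so as to leave $n-O(1)$ independent random vectors, each uniform on a slice of a Boolean cube and each with its own support. To control these, it uses a universal family of splittings and orderings, quasirandomness properties deduced from the asymptotic enumeration in \cite{CGM}, and a quantile version of Tran's LCD. It also calls on Tran's anti-concentration and net estimates, hypercontractivity on the slice, the net theorem of Livshyts \cite{Liv}, and a lemma on approximate normal vectors from \cite{LLTTY19}. None of these is needed here.

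Among later works, Liang, Yu, and Yu \cite{LYY} take Theorem~\ref{thm:main} as an input to a large corank estimate. Song, Wang, Yin, and Yu \cite{SWYY} prove an exponential singularity bound for dense undirected regular graphs. They use Fourier comparison, but apply it after the conditioning of \cite{JSS}.

\subsection{Overview of the proof}
The union bound in \cite{RV08} runs over about $R^n$ vectors, where $R$ can be exponentially large, and each row contributes a factor of order $1/R$ to the probability. One can therefore afford to lose only $O(1)$ rows. This is why \cite{JSS} needs a single conditioning under which almost every row is still random. We avoid this by working with the characteristic function.

\smallskip
\noindent\textbf{Switching in a corner: }An elementary count shows that each entry in a $\delta n\times\delta n$ corner of $A$ takes either value with probability at least $\delta$, whatever the rest of the corner is (Lemma~\ref{lem:corner}). We cut the corner into $2\times2$ blocks and flip the switchable ones at random. This bounds the characteristic function of $Ax$ at a frequency $t$ in terms of the first $\delta n$ coordinates of $t$ and $x$. Estimating conditional edge probabilities by switching along alternating cycles is a standard method; see McKay \cite{McKay}, and Klimo\v{s}ov\'a, Reiher, Ruci\'nski, and \v{S}ileikis \cite{KRRS} for the biregular setting.

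\smallskip
\noindent\textbf{Averaging over permutations: }The bound just described is a deterministic inequality, and the quantity being bounded does not change when the coordinates of $t$ or $x$ are permuted. We may therefore average the exponent over all permutations, after which every coordinate appears (Proposition~\ref{prop:fourier}). One use of convexity then gives a product of $n-1$ one-dimensional integrals (Corollary~\ref{cor:single}). This is the main new step. Proposition~\ref{prop:fourier} is an analogue for $\mc{M}_{n,d}$ of an inequality of Roos \cite{Roos} for random permutations; compare the form given in \cite[Appendix~A]{NTV}.

\smallskip
\noindent\textbf{Volume in place of nets: }If $\snorm{Az}_2$ is small, then so is $\snorm{Ay}_2$ for half of the points $y$ in the unit cube around $z$. A union bound over a set of vectors thus costs only the volume of a neighbourhood of that set (Lemma~\ref{lem:volume}). This is a continuous form of the random rounding in \cite{Liv,LTV}. It handles both the compressible and the structured vectors.

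\smallskip
\noindent\textbf{The last two rows: }A unit vector $v$ orthogonal to the all-ones vector and to rows $3,\dots,n$ satisfies $Av=\sang{A_1,v}(\mbf{e}_1-\mbf{e}_2)$. This identity reduces the theorem to anti-concentration of $\sang{A_1,v}$, and it also makes $v$ a near-null vector of $A$ on the event to be bounded. We show that such vectors are unstructured on every large set of column pairs at once, in the spirit of \cite{RV16,CJMS}. It then does not matter which blocks in the first two rows are switchable.

\subsection{Notation}
Throughout, $A$ is uniform on $\mc{M}_{n,d}$, with rows $A_i$ and entries $A_{ij}$. We write $[N]=\{1,\dots,N\}$. The standard basis vectors are $\mbf{e}_i$, the all-ones vector is $\mbf{1}$, and $\mb{S}_0^{n-1}$ is the set of unit vectors orthogonal to $\mbf{1}$. For real $t$, put $\tnorm{t}=\dist(t,\mb{Z})$, $t_+=\max(t,0)$, and $e(t)=\exp(2\pi\sqrt{-1}\,t)$. The letters $C,c$ denote positive constants that depend only on $\lambda$ and may change between occurrences.

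\subsection{Organization}
Section~\ref{sec:prelim} contains a definition and two short lemmas. In Section~\ref{sec:switching} we bound the characteristic function and deduce small ball estimates for a single vector. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
It suffices to show that
\begin{equation}\label{eq:goal}
\mb{P}[s_n(A)\le\kappa]\le C\kappa\sqrt{n}+Ce^{-cn}
\end{equation}
for $n\ge n_0(\lambda)$. Indeed, after increasing $n_0$ we have $Ce^{-cn}\le e^{-cn/2}$, and the choice $c_\lambda=\min(c/2,(\log 2)/n_0)$ makes the theorem trivial for $n<n_0$. We assume from now on that $n$ is large in terms of $\lambda$, and set
\[\delta=\lambda^4/20,\qquad \beta=\delta^6,\qquad m=\lfloor\delta n/2\rfloor.\]
Thus $2m\le\delta n\le\sqrt{8}\,m$. Note that the law of $A$ is unchanged by permuting rows, permuting columns, or transposing.

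\subsection{Distance to the integers}
We measure arithmetic structure through differences of coordinates. Up to normalization, the first quantity below is the one used by Tran \cite{Tran}.

\begin{definition}
For $x\in\mb{R}^n$ and $T\subseteq[m]$, let
\[\Delta(x)=\bigg(\frac{1}{2n}\sum_{j,k\in[n]}\tnorm{x_j-x_k}^2\bigg)^{1/2},\qquad
\Delta_T(x)=\bigg(\sum_{b\in T}\tnorm{x_{2b-1}-x_{2b}}^2\bigg)^{1/2}.\]
\end{definition}

Both functions are continuous, even, and subadditive. Since $\frac{1}{2n}\sum_{j,k}(x_j-x_k)^2=\dist(x,\mb{R}\mbf{1})^2$ and $|x_j-x_k|\le\sqrt{2}\dist(x,\mb{R}\mbf{1})$, we have
\begin{equation}\label{eq:Delta-small}
\Delta(x)\le\dist(x,\mb{R}\mbf{1}),\quad\text{with equality if }\dist(x,\mb{R}\mbf{1})\le1/3.
\end{equation}
For each $k$, the triangle inequality gives $\Delta_T(x)^2\le2\sum_j\tnorm{x_j-x_k}^2$. Averaging over $k$,
\begin{equation}\label{eq:Delta-compare}
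\Delta_T(x)\le2\Delta(x).
\end{equation}

\subsection{Smoothing}
We need a version of Esseen's inequality \cite{Esseen} that loses no constant factor per coordinate. Let $\tau,\tau_1,\tau_2,\dots$ be independent, each with density $3(1-2|t|)^2$ on $[-1/2,1/2]$. In particular, this density is at most $3$.

\begin{lemma}[Smoothing inequality]\label{lem:smoothing}
Let $X$ be a random vector in $\mb{R}^N$, and let $\varphi(t)=\mb{E}\,e(\sang{t,X})$. Then for every $r\ge0$,
\[\mb{P}[\snorm{X}_2\le r]\le e^{r^2}\,\mb{E}\,|\varphi(\tau_1,\dots,\tau_N)|.\]
\end{lemma}
\begin{proof}
We claim that $\mb{E}\,e(\tau y)\ge e^{-y^2}$ for all real $y$. For $y\ne0$ and $u=\pi|y|$, two integrations by parts give $\mb{E}\,e(\tau y)=6(u-\sin u)/u^3$. If $|y|\le1$, this is at least $1-u^2/20\ge1-y^2/2\ge e^{-y^2}$. If $|y|\ge1$, then $\sin u\le u/3$, so it is at least $4/(\pi^2y^2)\ge1/(ey^2)\ge e^{-y^2}$.

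Multiplying over coordinates and using Fubini's theorem, we get $\mb{E}\,e^{-\snorm{X}_2^2}\le\mb{E}\,\varphi(\tau_1,\dots,\tau_N)$. Now apply Markov's inequality.
\end{proof}

\subsection{A union bound by volume}
Let $Q=(-1/2,1/2)^n$. For any $S\subseteq\mb{R}^n$, the set $S+Q$ is open and hence measurable.

\begin{lemma}[Volumetric union bound]\label{lem:volume}
For every nonempty bounded $S\subseteq\mb{R}^n$,
\[\mb{P}[\exists z\in S:\snorm{Az}_2\le n]\le2\vol(S+Q)\sup_{y\in S+Q}\mb{P}[\snorm{Ay}_2\le2n].\]
\end{lemma}
\begin{proof}
Fix $M\in\mc{M}_{n,d}$. The mean of $\snorm{Mu}_2^2$ over $u\in Q$ is $nd/12$, so $\snorm{Mu}_2\le n$ on at least half of $Q$. If $\snorm{Mz}_2\le n$ for some $z\in S$, it follows that $\{y\in S+Q:\snorm{My}_2\le2n\}$ has volume at least $1/2$. Average over $M$ and use Fubini's theorem.
\end{proof}

\section{Switching and the characteristic function}\label{sec:switching}

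\subsection{Entries in a corner}
We call $[2m]\times[2m]$ the \emph{corner}.

\begin{lemma}[Corner entries are unpredictable]\label{lem:corner}
Let $(i,j)$ lie in the corner, and let $\mc{E}\subseteq\mc{M}_{n,d}$ be an event determined by the other entries of the corner. Then $\mc{E}_\xi=\{M\in\mc{E}:M_{ij}=\xi\}$ satisfies $|\mc{E}_\xi|\ge\delta|\mc{E}|$ for both $\xi\in\{0,1\}$.
\end{lemma}
\begin{proof}
Exchanging zeros and ones replaces $d$ by $n-d$, so it is enough to treat $\xi=1$. Fix $M\in\mc{E}_0$, and let
\[U=\{r:M_{rj}=1\},\qquad W=\{s:M_{is}=1\}.\]
Both sets have size $d$. Let $z$ be the number of zeros of $M$ in $U\times W$. By regularity, $M$ has $z$ ones in each of $U\times W^c$ and $U^c\times W$, and $d(n-d)-z$ ones in $U^c\times W^c$. We consider two kinds of moves.
\begin{itemize}
\item A \emph{short move} is a pair $(r,s)\in U\times W$ with $M_{rs}=0$. It changes the entries at $(i,j)$, $(i,s)$, $(r,s)$, $(r,j)$.
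\item A \emph{long move} is a tuple $(r,s,r',s')\in U\times W\times U^c\times W^c$ with $M_{r's'}=1$ and $M_{r's}=M_{rs'}=0$. It changes the entries at $(i,j)$, $(i,s)$, $(r',s)$, $(r',s')$, $(r,s')$, $(r,j)$.
\end{itemize}
There are $z$ short moves. Of the $d^2(d(n-d)-z)$ tuples in $U\times W\times U^c\times W^c$ with $M_{r's'}=1$, at most $zd^2$ have $M_{r's}=1$ and at most $zd^2$ have $M_{rs'}=1$. So there are at least $d^2(d(n-d)-3z)$ long moves. Give each short move weight $3/n^2$ and each long move weight $1/n^4$. The total weight is then at least $d^3(n-d)/n^4\ge\lambda^4=20\delta$.

Discard every move in which one of $r,s,r',s'$ lies in $[2m]$. This removes weight at most $3\cdot2\delta+4\delta=10\delta$. Each remaining move changes the entries along a cycle on which zeros and ones alternate, and this cycle meets the corner only at $(i,j)$. It therefore turns $M$ into a member of $\mc{E}_1$.

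The matrix $M$ can be recovered from the resulting matrix and the move, so each member of $\mc{E}_1$ receives total weight at most $3+1$. Hence $10\delta|\mc{E}_0|\le4|\mc{E}_1|$, and $\delta|\mc{E}|\le(2/5+\delta)|\mc{E}_1|\le|\mc{E}_1|$.
\end{proof}

\subsection{Switchable blocks}
For $(a,b)\in[m]^2$, \emph{block} $(a,b)$ is the submatrix in rows $2a-1,2a$ and columns $2b-1,2b$. It is \emph{switchable} if it equals
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
To \emph{flip} a switchable block is to replace one of these patterns by the other, which preserves all row and column sums. Let $F\subseteq[m]^2$ be the set of switchable blocks of $A$.

Expose the blocks one at a time. By four applications of Lemma~\ref{lem:corner}, each is switchable with conditional probability at least $\delta^4$. Hence, for any fixed numbers $w_{ab}\in[0,1]$,
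\begin{equation}\label{eq:many-blocks}
\mb{E}\prod_{(a,b)\in F}(1-w_{ab})\le\prod_{a,b\in[m]}(1-\delta^4w_{ab})\le\exp\bigg(-\delta^4\sum_{a,b\in[m]}w_{ab}\bigg).
\end{equation}

Given $\Lambda\subseteq[m]^2$, call two members of $\mc{M}_{n,d}$ \emph{$\Lambda$-equivalent} if they differ by flipping some switchable blocks in $\Lambda$. The set $F$ is constant on each equivalence class.

\begin{lemma}[Random flips]\label{lem:flips}
For every $\Lambda$-equivalence class $\mc{K}$ and all $t,x\in\mb{R}^n$,
\[\big|\mb{E}[e(\sang{t,Ax})\mid\mc{K}]\big|\le\prod_{(a,b)\in F\cap\Lambda}\big(1-4\tnorm{\theta_{ab}}^2\big),\quad\text{where }\theta_{ab}=(t_{2a-1}-t_{2a})(x_{2b-1}-x_{2b}).\]
\end{lemma}
\begin{proof}
Conditioned on $\mc{K}$, the patterns of the blocks in $F\cap\Lambda$ are independent and uniform. Thus $\sang{t,Ax}$ is a constant plus $\sum_{(a,b)\in F\cap\Lambda}\pm\theta_{ab}/2$ with independent uniform signs. The left side therefore equals $\prod|\cos(\pi\theta_{ab})|$, and $|\cos(\pi\theta)|\le1-4\tnorm{\theta}^2$ for all real $\theta$.
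\end{proof}

\subsection{Averaging and tensorization}
We now pass from the corner to the whole matrix.

\begin{proposition}[Characteristic function bound]\label{prop:fourier}
For all $t,x\in\mb{R}^n$,
\[|\mb{E}\,e(\sang{t,Ax})|\le\exp\bigg(-\frac{\beta}{n}\sum_{i,k\in[n]}\Delta\big((t_i-t_k)x\big)^2\bigg).\]
\end{proposition}
\begin{proof}
Lemma~\ref{lem:flips} with $\Lambda=[m]^2$, followed by \eqref{eq:many-blocks}, gives
\[|\mb{E}\,e(\sang{t,Ax})|\le\exp\bigg(-4\delta^4\sum_{a,b\in[m]}\tnorm{\theta_{ab}}^2\bigg).\]
The left side is unchanged if we permute the coordinates of $t$ and, separately, those of $x$. So we may replace the sum on the right by its average over all such pairs of permutations. This average is
\[\frac{m^2}{n^2(n-1)^2}\sum_{i,k,j,l\in[n]}\tnorm{(t_i-t_k)(x_j-x_l)}^2\ge\frac{2m^2}{n^3}\sum_{i,k\in[n]}\Delta\big((t_i-t_k)x\big)^2.\]
Finally, $8\delta^4m^2/n^2\ge\delta^6=\beta$.
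\end{proof}

\begin{corollary}[Small ball estimates for a single vector]\label{cor:single}
There is $L=L(\lambda)\ge1$ such that the following hold for every $y\in\mb{R}^n$.
\begin{enumerate}
\item[(a)] If $\dist(y,\mb{R}\mbf{1})\ge L\sqrt{n}$, then $\mb{P}[\snorm{Ay}_2\le2n]\le e^{-n/L^2}$.
\item[(b)] $\displaystyle\mb{P}[\snorm{Ay}_2\le2n]\le e^{4n}\bigg(6\int_0^1e^{-\beta\Delta(ty/\sqrt{n})^2}\,dt\bigg)^{n-1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:fourier} and the convexity of the exponential function,
\[|\mb{E}\,e(\sang{t,Ax})|\le\frac{1}{n}\sum_{k=1}^n\prod_{i\ne k}e^{-\beta\Delta((t_i-t_k)x)^2}.\]
Insert this in Lemma~\ref{lem:smoothing}. In the $k$th term, the $n-1$ factors are independent once we condition on $\tau_k$. Hence for all $x\in\mb{R}^n$ and $r\ge0$,
\begin{equation}\label{eq:tensor}
\mb{P}[\snorm{Ax}_2\le r]\le e^{r^2}\Phi(x)^{n-1},\qquad\text{where }\Phi(x)=\sup_{|s|\le1/2}\mb{E}\,e^{-\beta\Delta((\tau-s)x)^2}.
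\end{equation}
Since $\tau-s$ lies in $[-1,1]$ and has density at most $3$, part (b) follows on taking $x=y/\sqrt{n}$ and $r=2\sqrt{n}$.

For (a), define $L\ge1$ by $e^{-3/L^2}=\frac12(1+e^{-\beta/36^2})$, and let $x=y/(3\dist(y,\mb{R}\mbf{1}))$. By \eqref{eq:Delta-small}, $\Delta((\tau-s)x)=|\tau-s|/3$, which is at least $1/36$ with probability at least $1/2$. Thus $\Phi(x)\le e^{-3/L^2}$. If $\snorm{Ay}_2\le2n$ then $\snorm{Ax}_2\le\sqrt{n}/L$, and by \eqref{eq:tensor} this has probability at most $e^{(n-3(n-1))/L^2}\le e^{-n/L^2}$.
\end{proof}

\section{Singular value bound -- Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Initial reduction}
We begin by stating two properties of near-null vectors. They are proved in Sections~\ref{sub:compressible} and~\ref{sub:structured}.

\begin{definition}
A vector $x\in\mb{S}_0^{n-1}$ is \emph{$\gamma$-spread} if at least $\gamma n^2$ pairs $(j,k)\in[n]^2$ satisfy
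\[\gamma\le\sqrt{n}\,|x_j-x_k|\le1/(2\gamma).\]
\end{definition}

\begin{proposition}[Near-null vectors are spread]\label{prop:spread}
There is $\gamma=\gamma(\lambda)\in(0,1/2)$ such that, with probability at least $1-2e^{-cn}$, every $x\in\mb{S}_0^{n-1}$ with $\snorm{Ax}_2\le2$ is $\gamma$-spread.
\end{proposition}

We fix this $\gamma$, and from now on simply say \emph{spread}.

\begin{proposition}[Near-null vectors are unstructured]\label{prop:unstructured}
There is $\mu=\mu(\lambda)\in(0,1)$ such that, with $\chi=\beta\mu^2/8$, the following holds with probability at least $1-e^{-n}$. For every $T\subseteq[m]$ with $|T|\ge\beta n$, every spread $x$, and every $\theta\in[\gamma\sqrt{n},e^{\chi n}]$ with $\theta\snorm{Ax}_2\le\mu n$, we have
\[\Delta_T(\theta x)>\mu\sqrt{n}.\]
\end{proposition}

Let $\varepsilon=\kappa\sqrt{n}/\gamma$. The bound \eqref{eq:goal} is trivial for $\varepsilon>1$, and for $\varepsilon<e^{-\chi n}$ it follows from the case $\varepsilon=e^{-\chi n}$. So we assume that
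\[e^{-\chi n}\le\varepsilon\le1.\]

For each $(n-2)\times n$ matrix, fix a vector of $\mb{S}_0^{n-1}$ in its kernel. One exists because only $n-1$ linear conditions are imposed. For $i\ne k$, let $v^{ik}$ be the vector assigned to $A$ with rows $i$ and $k$ deleted. The coordinates of $Av^{ik}$ sum to $d\sang{\mbf{1},v^{ik}}=0$, so
\begin{equation}\label{eq:two-rows}
Av^{ik}=\sang{A_i,v^{ik}}(\mbf{e}_i-\mbf{e}_k).
\end{equation}
Let $\mc{S}_{ik}$ be the event that $|\sang{A_i,v^{ik}}|\le\varepsilon$. Since the rows are exchangeable, all these events have the same probability.

Suppose that $s_n(A)\le\kappa$, and let $y$ be a unit eigenvector of $AA^{\mathsf{T}}$ with eigenvalue $s_n(A)^2$. As $\kappa<1\le d$ and $AA^{\mathsf{T}}\mbf{1}=d^2\mbf{1}$, we have $y\in\mb{S}_0^{n-1}$ and $\snorm{A^{\mathsf{T}}y}_2\le\kappa<1$. By \eqref{eq:two-rows},
\[|y_i-y_k|\,|\sang{A_i,v^{ik}}|=|\sang{A^{\mathsf{T}}y,v^{ik}}|\le\kappa.\]
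So if $y$ is spread, then at least $\gamma n^2$ of the events $\mc{S}_{ik}$ occur. Proposition~\ref{prop:spread} applied to $A^{\mathsf{T}}$, together with Markov's inequality, now gives
\begin{equation}\label{eq:reduction}
\mb{P}[s_n(A)\le\kappa]\le2e^{-cn}+\gamma^{-1}\,\mb{P}[\mc{S}_{12}].
\end{equation}
We bound $\mb{P}[\mc{S}_{12}]$ in Section~\ref{sub:unstructured}.

\subsection{Compressible vectors}\label{sub:compressible}
For us, the compressible unit vectors are those of small $\ell^1$ norm.

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
With $L$ as in Corollary~\ref{cor:single}, let $\alpha=1/(6L^2)$, $\eta=\alpha^2/(2L)$, and
\[S=\{2L\sqrt{n}\,x:x\in\mb{S}_0^{n-1},\ \snorm{x}_1\le\eta\sqrt{n}\}.\]
Every $y\in S+Q$ satisfies $\sum_j(|y_j|-1/2)_+\le2L\eta n=\alpha^2n$. Hence
\[\vol(S+Q)\le e^{\alpha n}\bigg(\int_{\mb{R}}e^{-(|s|-1/2)_+/\alpha}\,ds\bigg)^n=e^{\alpha n}(1+2\alpha)^n\le e^{3\alpha n}.\]
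Every such $y$ also satisfies $\dist(y,\mb{R}\mbf{1})\ge2L\sqrt{n}-\sqrt{n}/2\ge L\sqrt{n}$, so $\mb{P}[\snorm{Ay}_2\le2n]\le e^{-6\alpha n}$ by Corollary~\ref{cor:single}(a). Since $4L\sqrt{n}\le n$, Lemma~\ref{lem:volume} shows that, with probability at least $1-2e^{-3\alpha n}$, every $x\in\mb{S}_0^{n-1}$ with $\snorm{Ax}_2\le2$ has $\snorm{x}_1>\eta\sqrt{n}$.

It remains to check that such an $x$ is $\gamma$-spread with $\gamma=\eta^2/16$. Let $X=\sqrt{n}\,|x_j-x_k|$, where $j,k\in[n]$ are independent and uniform. As the coordinates of $x$ sum to zero, $\mb{E}X^2=2$, and Jensen's inequality gives $\mb{E}X\ge\snorm{x}_1/\sqrt{n}>\eta$. The ranges $X<\eta/4$ and $X>8/\eta$ each contribute at most $\eta/4$ to $\mb{E}X$. Therefore
\[\mb{P}[\eta/4\le X\le8/\eta]\ge\frac{\eta/2}{8/\eta}=\gamma,\]
and $[\eta/4,8/\eta]\subseteq[\gamma,1/(2\gamma)]$.
\end{proof}

\subsection{Structured vectors}\label{sub:structured}
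As in \cite{RV08}, we sort vectors by the first scale at which they become structured.

\begin{proof}[Proof of Proposition~\ref{prop:unstructured}]
We choose $\mu\in(0,\gamma/4]$ at the end, and take $n$ large enough that $\mu\sqrt{n}>1$. In this proof, the constants $C$ do not depend on $\mu$. For $T\subseteq[m]$ with $|T|\ge\beta n$ and for spread $x$, let
\[D_T(x)=\inf\{\theta\ge\gamma\sqrt{n}:\Delta_T(\theta x)\le\mu\sqrt{n}\}.\]
The infimum is attained when it is finite. For each $R\le e^{\chi n}$ of the form $2^k\gamma/\mu$ with $k\ge0$ an integer, define the deterministic set
\[S_{T,R}=\{\mu^{-1}D_T(x)\,x:x\text{ spread},\ R\sqrt{n}\le\mu^{-1}D_T(x)\le2R\sqrt{n}\}.\]
If the conclusion fails for $(T,x,\theta)$, then $D_T(x)\le\theta\le e^{\chi n}$. The vector $z=\mu^{-1}D_T(x)x$ then lies in some $S_{T,R}$ and satisfies $\snorm{Az}_2\le n$. We will apply Lemma~\ref{lem:volume} to each nonempty $S_{T,R}$. Let $y=z+u$, where $z=\mu^{-1}D_T(x)x\in S_{T,R}$ and $u\in Q$.

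\smallskip
\noindent\textbf{Anti-concentration: }If $0\le\theta\le\gamma\sqrt{n}$, then the pairs in the definition of a spread vector have $\theta|x_j-x_k|\le1/2$, so $\Delta(\theta x)^2\ge\gamma^3\theta^2/2\ge\gamma^4\theta^2$. If $\gamma\sqrt{n}\le\theta<D_T(x)$, then $\Delta(\theta x)\ge\mu\sqrt{n}/2$ by \eqref{eq:Delta-compare}. Thus
\[\Delta(\theta x)\ge\min(\gamma^2\theta,\mu\sqrt{n}/2)\qquad\text{for }0\le\theta<D_T(x).\]
For $t\in[0,1]$, we have $tz/\sqrt{n}=\theta x$ with $\theta=tD_T(x)/(\mu\sqrt{n})$, and $tR\le\theta<D_T(x)$. Also $\Delta(tu/\sqrt{n})\le1/2$ by \eqref{eq:Delta-small}. By subadditivity,
\[\min(\gamma^2Rt,\mu\sqrt{n}/2)^2\le\big(\Delta(ty/\sqrt{n})+1/2\big)^2\le2\Delta(ty/\sqrt{n})^2+1/2.\]
It follows that
\[\int_0^1e^{-\beta\Delta(ty/\sqrt{n})^2}\,dt\le e^{\beta/4}\bigg(\int_0^\infty e^{-\beta\gamma^4R^2t^2/2}\,dt+e^{-\chi n}\bigg)\le\frac{C}{R}.\]
By Corollary~\ref{cor:single}(b),
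\begin{equation}\label{eq:structured-prob}
\mb{P}[\snorm{Ay}_2\le2n]\le C^nR^{-(n-1)}.
\end{equation}

\smallskip
\noindent\textbf{Volume: }Let $g(s)=\dist(s,\mu^{-1}\mb{Z})$. Since $\snorm{z}_2\le2R\sqrt{n}$ and $\Delta_T(\mu z)\le\mu\sqrt{n}$, the Cauchy--Schwarz inequality gives
\[\snorm{y}_1\le2Rn+n/2\le3Rn,\qquad\sum_{b\in T}g(y_{2b-1}-y_{2b})\le\sqrt{|T|n}+|T|\le2n.\]
Hence
\[\vol(S_{T,R}+Q)\le e^{5n}\int_{\mb{R}^n}\exp\bigg(-\frac{\snorm{y}_1}{R}-\sum_{b\in T}g(y_{2b-1}-y_{2b})\bigg)\,dy.\]
The integral of $e^{-g}$ over any interval of length $1/\mu$ is at most $2$. So for every $a\in\mb{R}$,
\[\int_{\mb{R}}e^{-|s|/R-g(s-a)}\,ds\le4\sum_{k\ge0}e^{-k/(\mu R)}\le4(1+\mu R)\le\frac{8\mu R}{\gamma},\]
where the last step uses $R\ge\gamma/\mu$. We apply this to integrate out the variables $y_{2b-1}$ with $b\in T$. Each remaining variable then contributes a factor $2R$. Therefore
\begin{equation}\label{eq:structured-vol}
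\vol(S_{T,R}+Q)\le e^{5n}(2R)^n(4\mu/\gamma)^{|T|}\le C^nR^n\mu^{\beta n}.
\end{equation}

\smallskip
\noindent\textbf{Union bound: }By Lemma~\ref{lem:volume}, \eqref{eq:structured-prob}, and \eqref{eq:structured-vol}, the probability that some $z\in S_{T,R}$ has $\snorm{Az}_2\le n$ is at most $C^nR\mu^{\beta n}$. We have $R\le e^n$, and there are at most $2^n$ choices of $T$ and at most $2n$ choices of $R$. The total failure probability is thus at most $(C\mu^\beta)^n$, which is at most $e^{-n}$ if $\mu$ is small enough in terms of $\lambda$.
\end{proof}

\subsection{Unstructured vectors}\label{sub:unstructured}
We now bound $\mb{P}[\mc{S}_{12}]$ by flipping blocks in the first two rows. Let
\[v=v^{12},\qquad\Lambda=\{1\}\times[m],\qquad T=\{b:(1,b)\in F\}.\]
Taking $w_{ab}=1/2$ on $\Lambda$ and $w_{ab}=0$ elsewhere in \eqref{eq:many-blocks} gives $\mb{E}\,2^{-|T|}\le e^{-\delta^4m/2}\le e^{-2\beta n}$. Hence $\mb{P}[|T|<\beta n]\le e^{-\beta n}$. Let $\mc{G}$ be the event that $|T|\ge\beta n$ and that the conclusions of Propositions~\ref{prop:spread} and~\ref{prop:unstructured} hold. Then $\mb{P}[\mc{G}^c]\le Ce^{-cn}$.

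Both $v$ and $T$ are constant on each $\Lambda$-equivalence class. Fix a class $\mc{K}$ that contains some matrix $M\in\mc{G}\cap\mc{S}_{12}$. We claim that
\begin{equation}\label{eq:final-lcd}
\Delta_T(\theta v)\ge\mu\min(\theta,\sqrt{n})\qquad\text{for }0\le\theta\le1/\varepsilon.
\end{equation}
By \eqref{eq:two-rows}, $\snorm{Mv}_2\le2\varepsilon\le2$, so $v$ is spread. If $\gamma\sqrt{n}\le\theta\le\max(1/\varepsilon,2\gamma\sqrt{n})$, then $\theta\le e^{\chi n}$ and $\theta\snorm{Mv}_2\le\max(2,4\gamma\sqrt{n})\le\mu n$. As $M\in\mc{G}$, we get $\Delta_T(\theta v)>\mu\sqrt{n}$ for all such $\theta$. If instead $0<\theta<\gamma\sqrt{n}$, choose a positive integer $k$ with $\gamma\sqrt{n}\le k\theta\le2\gamma\sqrt{n}$. By subadditivity and the previous case,
\[\Delta_T(\theta v)\ge\frac{\Delta_T(k\theta v)}{k}\ge\frac{\mu\theta}{2\gamma}\ge\mu\theta.\]
This proves \eqref{eq:final-lcd}, which is a statement about $\mc{K}$ alone.

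Lemma~\ref{lem:flips} with $t=\theta\mbf{e}_1$ and $x=v$ shows that $|\mb{E}[e(\theta\sang{A_1,v})\mid\mc{K}]|\le e^{-4\Delta_T(\theta v)^2}$ for all real $\theta$. Apply Lemma~\ref{lem:smoothing} conditionally on $\mc{K}$, with $X=\sang{A_1,v}/\varepsilon$ and $N=r=1$. Using \eqref{eq:final-lcd} and $\varepsilon\ge e^{-\chi n}\ge e^{-4\mu^2n}$, we obtain
\[\mb{P}[\mc{S}_{12}\mid\mc{K}]\le e\cdot\mb{E}\,e^{-4\Delta_T(\tau v/\varepsilon)^2}\le e\bigg(3\int_{\mb{R}}e^{-4\mu^2s^2/\varepsilon^2}\,ds+e^{-4\mu^2n}\bigg)\le C\varepsilon.\]
The classes that meet $\mc{G}\cap\mc{S}_{12}$ cover this event, so
\[\mb{P}[\mc{S}_{12}]\le C\varepsilon+\mb{P}[\mc{G}^c]\le C\kappa\sqrt{n}+Ce^{-cn}.\]
Together with \eqref{eq:reduction}, this gives \eqref{eq:goal}, and Theorem~\ref{thm:main} follows. \qed

\end{document}
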